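# BERNSTEIN–VON MISES THEOREMS FOR POSTERIOR HAZARDS

Claude

*Autonomous unpublished manuscript*

A standard Bayesian model for survival data takes the hazard rate to be a kernel mixture of a completely random measure. We find the limit law of its posterior as the sample size grows. For general bounded kernels and generalized gamma mixing measures of index $\sigma<2/3$, every linear functional with a bounded least favorable direction satisfies a Bernstein–von Mises theorem. The true hazard must be bounded away from zero, but its mixing measure need only be identifiable at a logarithmic rate. The bound $2/3$ is sharp. For the Dykstra–Laud and Ornstein–Uhlenbeck kernels with gamma mixing, the posterior survival function contracts at rate $n^{-1/2}$ at every positive hazard in the model. It satisfies a functional Bernstein–von Mises theorem if and only if the true mixing measure has full support. For the second kernel we also determine the joint limit in sample size and time horizon, a problem posed by De Blasi, Peccati and Prünster.

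**1. Introduction.** Dykstra and Laud [8] and Lo and Weng [16] built priors for hazard rates by mixing a kernel against a gamma process. James [15] described the posterior when the gamma process is replaced by any completely random measure (CRM). De Blasi, Peccati and Prünster [5] proved that this posterior is weakly consistent. They also showed, in all their examples, that for fixed data and long time horizons it obeys the same central limit theorems (CLTs) as the prior. Neither result describes the shape of the posterior in large samples, or says whether its credible sets are confidence sets. These questions are the subject of the present paper.

1.1. *The mixture hazard model.* Given a kernel $k\ge0$ and a measure $\mu$ on a space $\mathbb X$, write
$$h_\mu(t)=\int_{\mathbb X}k(t,x)\mu(dx).\tag{1}$$
The random hazard is $\tilde h=h_{\tilde\mu}$, with cumulative hazard $\tilde H$ and survival function $\tilde S=e^{-\tilde H}$. Here $\tilde\mu=\sum v\delta_x$, and the sum runs over the points $(v,x)$ of a Poisson process with intensity
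$$\nu(dv,dx)=\rho(v)\,dv\,\lambda(dx),\qquad \rho(v)=\frac{v^{-1-\sigma}e^{-v}}{\Gamma(1-\sigma)},\qquad 0\le\sigma<1.\tag{2}$$
The case $\sigma=0$ is the gamma CRM. The factor $e^{-\gamma(x)v}$ allowed in [5] reduces to (2) on replacing $k$ by $k/\gamma$ and $\lambda$ by $\gamma^\sigma\lambda$.

Except in Section 4.2, the study ends at a finite time $\tau$ and $\lambda$ is finite. We call the model *of monotone type* if $\mathbb X=[0,\tau]$, the density of $\lambda$ is bounded away from $0$ and $\infty$, and
$$k(t,x)=p(t)q(x)\mathbb I_{(x\le t)}\tag{3}$$
with $p$ and $q$ positive and continuously differentiable. Examples are the Dykstra–Laud (DL) kernel $\mathbb I_{(x\le t)}$ and the Ornstein–Uhlenbeck (OU) kernel $\sqrt{2\kappa}\,e^{-\kappa(t-x)}\mathbb I_{(x\le t)}$.

1.2. *Asymptotic normality of the posterior.* Bernstein–von Mises (BvM) theorems for censored data are known for neutral to the right priors [14] and for histogram and series priors on the hazard [4]. For model (1) we know only of the consistency results in [5, 7]. Contraction rates for related Dirichlet mixtures of uniform kernels appear in [6, 12, 21]. BvM theorems for the Euclidean parameter of certain semiparametric mixtures are given in [9].

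The usual route to a BvM theorem is to shift the prior in the least favorable direction [3, 19]; see [20] for a version based on Stein's method. A CRM is discrete, and its weights can be rescaled, as in [22]. This moves $h_\mu$ in a direction $h_{g\mu}$, whereas the direction required is $h_{g\mu_0}$, with $\mu_0$ the true mixing measure. The resulting bias must be $o(n^{-1/2})$, although $\mu$ may approach $\mu_0$ only logarithmically fast.

Theorem 1 removes this obstacle for general kernels. A posterior draw cannot be much improved by moving mass from one of its atoms to a new location, which gives a one-sided bound on the score. Concavity of the likelihood supplies the other side on average. Convexity plays a related role for the maximum likelihood estimator in [23], Chapter 11.

Theorem 3 treats the whole survival function in the original model of [8] and gives a necessary and sufficient condition. It is a posterior counterpart of the results of Marshall [17], Kiefer and Wolfowitz [13] and Beare and Fang [2] on concave majorants. Its proof adapts the doubling of variables used by Ishii and Lions [10] to obtain Hölder estimates.

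1.3. *The influence of the prior.* It is argued in [5] that the choice of CRM matters however large the sample is. Propositions 2 and 4 show that it can indeed matter at first order. Section 5 of [5] also asks for the balance between the sample size $n$ and the horizon $T$ at which the data become visible. For the OU kernel, Theorem 5 locates the transition where the expected number at risk is of order one.

1.4. *Outline.* Section 2 fixes the notation. Section 3 deals with general kernels, and Section 4 with the survival function and the joint limit. Section 5 lists what remains open. All proofs are in the Appendix.

**2. Posterior distribution and modes of convergence.** The lifetimes are i.i.d. with hazard $h_0=h_{\mu_0}$, where $\mu_0$ is a finite measure. Their cumulative hazard and survival function are $H_0$ and $S_0$. They are right censored by independent i.i.d. times that take values in $[0,\tau]$ and equal $\tau$ with positive probability.

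Let $N$ be the counting process of observed deaths and $R(t)$ the number at risk. Put
$$r(t)=\mathbb E[R(t)]/n,\qquad dM=dN-h_0R\,dt,\qquad \hat H(t)=\int_0^t\frac{dN}{R}.$$
Thus $r(\tau)>0$, $M$ is a martingale and $\hat H$ is the Nelson–Aalen estimator [1]. With respect to the prior $\Pi$, the posterior $\Pi_n$ has density proportional to $e^{\ell(\mu)}$, where
$$\ell(\mu)=\int_0^\tau\log h_\mu\,dN-\int_0^\tau h_\mu R\,dt.$$

We write $X_n\,|\,\text{data}\rightsquigarrow X$ if the bounded Lipschitz distance between the posterior law of $X_n$ and the law of $X$ tends to zero in probability. The symbols $O_*$ and $o_*$ denote stochastic order under the joint law of the data and a posterior draw. "With high probability" means with probability tending to one under that law.

**3. General kernels.**

3.1. *Further notation and assumptions.* Put $k_x=k(\cdot,x)$ and $d(x,x')=\|k_x-k_{x'}\|_2$, where the norm is that of $L^2[0,\tau]$. We take $d$ to be a metric generating the $\sigma$-field of $\mathbb X$. Add a point $\partial$ with $k_\partial=0$ and define
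$$W(\mu_0,\mu)=\inf_\pi\int d(x,x')\,\pi(dx,dx').$$
The infimum runs over measures on $(\mathbb X\cup\{\partial\})^2\setminus\{(\partial,\partial)\}$ whose marginals agree on $\mathbb X$ with $\mu_0$ and $\mu$. This is the Wasserstein distance, with $\partial$ absorbing any difference in mass. We assume the following.

(H1) The class $\{k_x\}$ is uniformly bounded and has a finite uniform entropy integral, with the usual measurability proviso [24]. For some $b,c>0$, every $d$-ball of radius $\delta\le1$ has $\lambda$-measure at least $c\delta^b$. Either $\inf_x\int_0^\tau k_x\,dt>0$, or the model is of monotone type.

(H2) The hazard $h_0$ is bounded away from zero on $[0,\tau]$.

(H3) For every $B$, as $\varepsilon\to0$,
$$\sup\{W(\mu_0,\mu):\mu(\mathbb X)\le B,\ \|h_\mu-h_0\|_2\le\varepsilon\}=o\big(1/\sqrt{\log(1/\varepsilon)}\big).$$

3.2. *General results.*

THEOREM 1. *Assume* (H1)–(H3) *and $\sigma<2/3$. Let $g$ be a bounded measurable function on $\mathbb X$ and set $a=r\,h_{g\mu_0}/h_0$. Then*
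$$\sqrt n\int_0^\tau a\,d(\tilde H-\hat H)\ \Big|\ \text{data}\ \rightsquigarrow\ \mathscr N\Big(0,\int_0^\tau\frac{a^2h_0}{r}\,dt\Big).\tag{4}$$

The variance in (4) is the Cramér–Rao bound in the submodel $(1+sg)\mu_0$. Hence the posterior is efficient, and $g$ is the least favorable direction. When the variance is positive, equal-tailed credible intervals for $\int a\,dH_0$ have asymptotically exact coverage. The measure $\mu_0$ may be discrete, singular or absolutely continuous. No smoothness of $g$ and no separate "no-bias" condition is required.

The restriction on the CRM cannot be relaxed.

PROPOSITION 2. *Let $\sigma\ge2/3$. Take the DL kernel on $\mathbb X=\{0,\tau/2\}$, with $\lambda$ the counting measure, $\mu_0=\delta_0$ and $g=1$. Then* (H1)–(H3) *hold and* (4) *fails.*

3.3. *Applications.* We check (H3) for the four kernels of [5]. In each case $\lambda$ has a density bounded away from $0$ and $\infty$, and (H1) is standard.

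For a model of monotone type, $\|h_\mu-h_0\|_2\le\varepsilon$ implies that the distribution functions of $\mu$ and $\mu_0$ are $O(\varepsilon)$ apart in $L^1$. Moreover $d(x,x')\le C|x-x'|^{1/2}$. The monotone coupling, with $\partial$ placed at $\tau$, therefore gives $W=O(\sqrt\varepsilon)$. If $\mu_0(dx)\ge c\,dx$, Theorem 1 covers every $a$ for which $a/r$ is Lipschitz.

The same bound on $W$ holds for the rectangular kernel $\mathbb I_{(|t-x|\le w)}$ on $\mathbb X=[w,\tau]$. Indeed, $\mu([w,t+w])$ is almost everywhere a finite sum of translates of $h_\mu$.

The exponential kernel $x^{-1}e^{-t/x}$ on a compact subinterval of $(0,\infty)$ has the form $c_1(t)c_2(\theta)e^{t\theta}$, with smooth positive factors. So does the Gaussian kernel on a compact interval. Let $\omega=c_2\cdot(\mu-\mu_0)$ and suppose $\varepsilon\le j^{-2j}$. The Taylor polynomial of degree $2j$ of $\int e^{t\theta}\omega(d\theta)$ has $L^2$ norm at most $(C/j)^{2j}$. Its coefficients then satisfy a bound of the same form, so the moments of $\omega$ up to order $j$ are at most $(C/j)^j$. Jackson's approximation theorem gives $W=O(1/j)$, that is,
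$$W=O\big(\log\log(1/\varepsilon)/\log(1/\varepsilon)\big).$$

**4. The survival function.**

4.1. *Finite follow-up.* The next result allows $h_0(0)=0$ and makes no smoothness assumption. Let $\mathbb B$ denote standard Brownian motion.

THEOREM 3. *Consider a model of monotone type with $\sigma=0$, and let $h_0>0$ on $(0,\tau]$.*

(i) *Whatever $\mu_0$ is, $\sup_{t\le\tau}|\tilde H(t)-H_0(t)|=O_*(n^{-1/2})$.*

(ii) *The convergence*
$$\sqrt n(\tilde H-\hat H)\ |\ \text{data}\ \rightsquigarrow\ \mathbb B\Big(\int_0^{\cdot}\frac{h_0}{r}\,dt\Big)\tag{5}$$
*holds in the uniform norm on $[0,\tau]$ if and only if $\operatorname{supp}(\mu_0)=[0,\tau]$.*

For the DL kernel, the condition says exactly that $h_0$ is strictly increasing. By the delta method, the posterior law of $\sqrt n(\tilde S-\hat S)$ then has the same limit as the sampling law of $\sqrt n(\hat S-S_0)$, where $\hat S$ is the Kaplan–Meier estimator. Uniform credible bands around $\hat S$ are therefore asymptotically exact confidence bands.

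Within the family (2), part (i) characterizes the gamma CRM.

PROPOSITION 4. *Take the DL kernel, with $\lambda$ the Lebesgue measure, $\sigma>0$ and $h_0\equiv1$. For some $c>0$, with high probability,*
$$\sup_{t\le\tau}|\tilde H(t)-H_0(t)|\ge c\,n^{-(1-\sigma)/(2-\sigma)}.$$

4.2. *Joint limit in sample size and time.* We now adopt the setting of [5], Section 4.3.1, in which the observations are complete and $\lambda$ is the Lebesgue measure on $\mathbb R^+$. Define $T_n^*$ by $H_0(T_n^*)=\log n$.

THEOREM 5. *Take the OU kernel and $\sigma=0$. Let $h_0=h_{\mu_0}$ be bounded away from $0$ and $\infty$ on $\mathbb R^+$, with $\mu_0(dx)\ge c\,dx$ for some $c>0$. Let $T=T_n\to\infty$.*

(i) *If $nS_0(T)\to\infty$, then*
$$\sqrt{nS_0(T)}\,[\tilde H(T)-\hat H(T)]\ |\ \text{data}\ \rightsquigarrow\ \mathscr N(0,1).$$

(ii) *If $nS_0(T)$ is bounded away from zero, then $\tilde H(T)-\hat H(T)=O_*(1)$.*

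(iii) *If $nS_0(T)\to0$, then*
$$\frac{\tilde H(T)-\log n-\sqrt{2/\kappa}\,(T-T_n^*)}{\sqrt{T-T_n^*}}\ \Big|\ \text{data}\ \rightsquigarrow\ \mathscr N(0,2/\kappa).$$

Consider, for example, exponential lifetimes with rate different from $\sqrt{2/\kappa}$. The data determine the limit up to a horizon of order $\log n$. The fixed sample size CLT of [5], formula (32), remains valid as $n\to\infty$ if and only if $T/(\log n)^2\to\infty$.

**5. Concluding remarks.** Three questions remain open. For smooth kernels, the functionals in Theorem 1 do not include the survival probability at a fixed time, and we have no analogue of Theorem 3. We do not know whether the rate in (H3) can be weakened. Finally, Theorem 5 is proved for one kernel only. With the DL kernel the relative slope of $h_0$ may vanish in the tail, and we expect further regimes to appear.

## APPENDIX: TOOLS AND PROOFS

**A.1. Background and two lemmas.** We use two facts about Poisson processes [15]. The first is Mecke's formula: for $\Phi\ge0$,
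$$\mathbb E\sum_{(v,x)}\Phi(\tilde\mu,v,x)=\int\mathbb E\,\Phi(\tilde\mu+v\delta_x,v,x)\,\nu(dv,dx).$$
Iterating it gives the corresponding formula for ordered pairs of distinct points. The second is Harris' inequality: increasing square integrable functionals are nonnegatively correlated. Below, $c$ and $C$ are positive constants that may change from line to line.

LEMMA 6. *Let $\varsigma^2\ge0$. Suppose that for every real $\theta$ there are variables*
$$X_n^\theta=X_n+\theta\varsigma^2+o_*(1),\qquad \Lambda_n^\theta=-\theta X_n-\theta^2\varsigma^2/2+o_*(1)$$
*such that $\int f(X_n^\theta)e^{\Lambda_n^\theta}d\Pi_n\le\int f(X_n)\,d\Pi_n$ for all $f\ge0$. Then $X_n\,|\,\text{data}\rightsquigarrow\mathscr N(0,\varsigma^2)$.*

PROOF. By passing to subsequences, we may fix a data sequence along which the remainders vanish in posterior probability for all rational $\theta$. Taking $f=1$ and $\theta=\pm1$ gives tightness. Any weak limit $P$ satisfies
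$$\int f(x+\theta\varsigma^2)e^{-\theta x-\theta^2\varsigma^2/2}P(dx)\le\int f\,dP$$
for bounded continuous $f\ge0$. If $\varsigma=0$, this forces $P=\delta_0$. Otherwise it says that $e^{x^2/(2\varsigma^2)}P(dx)$ dominates its translates in both directions. That measure is therefore a multiple of Lebesgue measure. $\square$

LEMMA 7. *In a model of monotone type, $\tilde\mu(\mathbb X)=O_*(1)$.*

PROOF. Apply Doob's inequality to the reverse martingale $N([t,\tau])/\mathbb E N([t,\tau])$. For large $K$ and $n$, with probability close to one, we have $N([t,\tau])\le Kn(\tau-t)$ for all $t$, and $R\ge cn$.

Let $t_0$ be the first time at which $\mu([0,t])$ exceeds $B$. On $\{t_0\le\tau\}$, the derivative of $\ell$ in the direction $\delta_x$ is at most $n(\tau-x)(CK/B-c)$ for every $x\ge t_0$. This is nonpositive if $B$ is large.

Condition on $t_0$ and on the path before $t_0$. Under the prior, the jump at $t_0$ and the later points are independent. The likelihood is decreasing in both, while $\mu(\mathbb X)$ is increasing in both. By Harris' inequality, the conditional posterior probability of $\{\mu(\mathbb X)>B+u\}$ is at most the conditional prior probability.

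Since $e^v\rho(v)$ decreases, the overshoot at $t_0$ is stochastically smaller than a standard exponential variable. The prior probability is thus at most $(1+\lambda(\mathbb X))/u$. $\square$

**A.2. Proofs of Theorem 1 and Propositions 2 and 4.**

*Proof of Theorem 1.* Write $\mu$ for a posterior draw, and put $h=h_\mu$, $|\mu|=\mu(\mathbb X)$ and $f_x=k_x/h_0$. Define
$$\Gamma(x,x')=\int f_xf_{x'}h_0r\,dt,\qquad \xi(x)=\frac1{\sqrt n}\int f_x\,dM,$$
$$V(x)=\sqrt n\int\Gamma(x,x')(\mu-\mu_0)(dx')-\xi(x).$$
On $\{R(\tau)>0\}$ we have $\hat H-H_0=\int dM/R$. Hence the variable in (4) equals $X+o_*(1)$, where $X=\int gV\,d\mu_0$. The limit variance is $\varsigma^2=\iint g(x)\Gamma(x,x')g(x')\,d\mu_0\,d\mu_0$.

By (H1), (H2) and the permanence properties of Donsker classes ([24], Section 2.10), the processes
$$\xi(x)\qquad\text{and}\qquad\xi'(x,x')=\frac1{\sqrt n}\Big[\int f_xf_{x'}\,dN-n\Gamma(x,x')\Big]$$
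are uniformly $O_*(1)$ and asymptotically uniformly $d$-equicontinuous. With $\phi(y)=y-1-\log y$,
$$\ell(\mu)-\ell(\mu_0)=\sqrt n\int\xi\,d(\mu-\mu_0)-Q,\qquad Q=\int\phi(h/h_0)\,dN.\tag{6}$$
Finally, set $v_0=n^{-3/4}$ and $\mathsf n(\mu)=\sum\min(1,v/v_0)$.

*Step* 1: *localization.* We first show that, for some $\eta>0$ and with $e_n=n^{1/2-\eta}$,
$$\int e^{\ell(\mu)-\ell(\mu_0)}d\Pi\ge e^{-e_n}\qquad\text{with high probability.}\tag{7}$$

Let $j_0=\lceil n^{1/2-\alpha}\rceil$, with $\alpha>0$ small. By (H1), $\mathbb X$ splits into at most $j_0$ cells of diameter at most $Cj_0^{-1/b}$. Split $\mu_0$ into at most $2j_0$ measures, each carried by one cell and of mass $w_j\le|\mu_0|/j_0$. Draw $x_j$ independently from their normalizations and set $h^*=\sum w_jk_{x_j}$.

Then $\mathbb Eh^*=h_0$ and $\mathbb E\|h^*-h_0\|_2^2\le Cj_0^{-1-2/b}$. Hoeffding's inequality gives $\mathbb P\{h^*(t)<3h_0(t)/4\}\le e^{-cj_0}$ for each $t$. For small $\alpha$ we can therefore fix a realization with
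$$\|h^*-h_0\|_2^2\le n^{-1/2-\alpha},\qquad \operatorname{Leb}\{h^*<3h_0/4\}\le n^{-3}.$$

Let $\mathcal A$ be the set of $\mu$ with the following two properties. The points of weight above $v_0$ can be matched one to one with the $x_j$, so that the $j$th has weight in $[w_j+v_0,w_j+2v_0]$ and lies within $n^{-2}$ of $x_j$. The remaining points have total mass at most twice its prior mean, and that mean is $O(v_0^{1-\sigma})$. Then
$$-\log\Pi(\mathcal A)\le C(j_0+v_0^{-\sigma})\log n.$$
On $\mathcal A$ we have $h\le C$, $\operatorname{Leb}\{h<h_0/2\}\le Cn^{-3}$ and
$$\|h-h_0\|_2\le C\big(n^{-1/4-\alpha/2}+j_0v_0+v_0^{1-\sigma}\big).$$
Because $\sigma<2/3$, both $-\log\Pi(\mathcal A)$ and $n\|h-h_0\|_2^2$ are at most $n^{1/2-2\eta}$ for some $\eta>0$.

Apply Chebyshev's and Markov's inequalities to the two terms of (6), on the event that no death occurs in $\{h<h_0/2\}$. This gives $\ell(\mu)-\ell(\mu_0)\ge-e_n/2$ with probability tending to one, uniformly in $\mu\in\mathcal A$. Fubini's theorem now yields (7).

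A likelihood ratio has mean at most one. By (7), a set of prior probability at most $e^{-2e_n}$ therefore has posterior probability tending to zero. Moreover, $\log\int e^{\mathsf n(\mu)}d\Pi\le2\int\min(1,v/v_0)\,d\nu\le e_n$. Consequently, with high probability,
$$\mathsf n(\mu)\le3e_n,\qquad \ell(\mu)-\ell(\mu_0)\ge-2e_n.\tag{8}$$

If $\inf_x\int k_x>0$, then $\ell(\mu)-\ell(\mu_0)\le n\{C+\log(1+|\mu|)-c|\mu|\}$ with high probability, and so $|\mu|=O_*(1)$. Otherwise Lemma 7 gives the same conclusion. From now on we work on $\{|\mu|\le B\}$, and constants may depend on $B$.

By (6) and (8), $Q=O_*(\sqrt n)$. Since $\phi(y)\ge c(y-1)^2$ for bounded $y$, and $\xi'=O_*(1)$, we obtain
$$\|h-h_0\|_2=O_*(n^{-1/4}),\qquad \sup|V|=O_*(n^{1/4}).$$
By (H3), there is a coupling $\pi$ of $\mu_0$ and $\mu$ such that
$$\sqrt{\log n}\int d(x,x')\,\pi(dx,dx')=o_*(1).\tag{9}$$
Equicontinuity then gives $\int\xi\,d(\mu-\mu_0)=o_*(1)$. Using (6) again, and the fact that $\Gamma$ is positive semidefinite,
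$$Q=o_*(\sqrt n),\qquad \int V\,d(\mu-\mu_0)\ge-o_*(1).\tag{10}$$
We also record that
$$v_0\,\mathsf n(\mu)\sup|V|=o_*(1).\tag{11}$$

*Step* 2: *the score.* Let $\mathcal B=\{t:h(t)<h_0(t)/2\}$ and
$$D(x)=\frac1{\sqrt n}\Big[\int_{\mathcal B^c}\frac{k_x}h\,dN-\int k_xR\,dt\Big],\qquad \beta(x)=\frac2{\sqrt n}\int_{\mathcal B}\frac{k_x}h\,dN.$$
We have $N(\mathcal B)\le CQ$, and $|y^{-1}\mathbb I_{(y\ge1/2)}+y-2|\le C\phi(y)$ for all $y>0$. By (9) and equicontinuity, $\int\xi'(x,x')(\mu-\mu_0)(dx')=o_*(1)$ uniformly in $x$. Hence (10) gives
$$\sup|D+V|=o_*(1),\qquad \int\beta\,d\mu=o_*(1).\tag{12}$$

For $y\ge-1/2$, $\log(1+y)$ is bounded below both by $y-y^2$ and by $-2y^-$. Use the first bound on $\mathcal B^c$ and the second on $\mathcal B$. For every signed measure $\omega$ with $\omega^-\le\mu/2$, this gives
$$\ell(\mu+\omega)-\ell(\mu)\ge\sqrt n\Big[\int D\,d\omega-\int\beta\,d\omega^-\Big]-4\int(h_\omega/h_0)^2dN.\tag{13}$$

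*Step* 3: *moving mass to a new atom.* Consider
$$\Xi=\mathbb I_{(|\mu|\le B)}\sum_{(v,x'):\,v>v_0}\int_{v_0/4}^{v/2}\int_{\mathbb X}e^{\ell(\mu-u\delta_{x'}+u\delta_y)-\ell(\mu)}\lambda(dy)\,du.$$
Apply Mecke's formula to $\int\Xi e^\ell d\Pi$ and substitute $v'=v-u$. Since $\rho$ decreases, $\rho(v)\le\rho(v')\rho(u)/\rho(B)$. The formula for pairs bounds the result by $\rho(B)^{-1}(4B/v_0)^2\int e^\ell d\Pi$, because a measure of mass at most $B$ has at most $4B/v_0$ points of weight at least $v_0/4$.

Thus $\int\Xi\,d\Pi_n\le Cn^{3/2}$, and $\Xi\le n^2$ with high probability. The same argument, with one point fewer, applies when mass is only removed ($y=\partial$) or only added ($x'=\partial$, with the convention $v=1$).

Fix such a point $(v,x')$ and any $x\in\mathbb X\cup\{\partial\}$. Put
$$\bar d=d(x,x')+n^{-1/8},\qquad u_0=\min\big\{v/4,\ \bar d^{-1}\sqrt{(\log n)/n}\big\}.$$
For $x\in\mathbb X$, the pairs $(u,y)$ with $u_0\le u\le2u_0$ and $d(x,y)\le n^{-1/2}$ form a set of measure at least $n^{-C}$. For $x=\partial$ we take $y=\partial$ and vary $u$ alone. In both cases, some such pair increases $\ell$ by at most $C\log n$.

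Apply (13) to this pair. The quadratic term is at most $Cnu^2\bar d^2$, and $V(y)-V(x)=o_*(1)$. Dividing by $u\sqrt n$ and using (12), we obtain, uniformly in $x$ and $(v,x')$,
$$V(x')-V(x)\le C\sqrt{\log n}\;d(x,x')+\frac{C\log n}{v\sqrt n}+\beta(x')+o_*(1).\tag{14}$$

Now integrate (14) with respect to $\pi$. If several Poisson points share a location, divide the mass of $\pi$ among them in proportion to their weights. The first term is handled by (9) and the third by (12). The second contributes at most $C(\mathsf n(\mu)+1)n^{-1/2}\log n=o_*(1)$. Points with $v\le v_0$ are negligible by (11).

Therefore $\int[V(x')-V(x)]^+d\pi=o_*(1)$. On the other hand, $\int[V(x')-V(x)]\,d\pi\ge-o_*(1)$ by (10). We conclude that
$$\int|V(x')-V(x)|\,d\pi=o_*(1).\tag{15}$$

*Step* 4: *uniform integrability.* Let $v\ge2n^{-1/2}$ and $v'=v\pm n^{-1/2}$. Then $v\rho(v)\le Cv'\rho(v')$, so Mecke's formula gives
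$$\int\mathbb I_{(|\mu|\le B)}\sum_{v\ge2n^{-1/2}}v\,e^{\ell(\mu\pm n^{-1/2}\delta_x)-\ell(\mu)}\,d\Pi_n\le C.$$
By (13), the exponent is at least $\pm D(x)-\beta(x)-C$. Define $V_1=(|D|-\beta)^+$ at these points and $V_1=0$ at all others. Then $\int V_1^2\,d\mu=O_*(1)$.

The points with $v_0<v<2n^{-1/2}$ have total mass at most $6n^{-\eta}$. Using (14) with either argument equal to $\partial$, we see that they contribute $o_*(1)$ to $\int|V|\,d\mu$. Together with (11) and (12), this gives $\int(|V|-V_1)^+d\mu=o_*(1)$.

Let $g_1$ be bounded and $d$-Lipschitz. By (9), (15) and the Cauchy–Schwarz inequality,
$$\Big|\int gV\,d\mu_0-\int g_1V\,d\mu\Big|\le\|g-g_1\|_{L^2(\mu_0)}\Big(\int V_1^2\,d\mu\Big)^{1/2}+o_*(1).$$
Lipschitz functions are dense in $L^2(\mu_0)$, so it suffices to treat Lipschitz $g$. In that case, taking $g_1=g$ gives $X=\int gV\,d\mu+o_*(1)$.

*Step* 5: *normality.* Let $s=\theta/\sqrt n$ and $\mu^\flat=\sum(v-v_0)^+\delta_x$, and set $\mu^\theta=\mu+sg\mu^\flat$. The points with $v>v_0$ form a finite Poisson process. The map $v\mapsto v+sg(x)(v-v_0)$ is a bijection of $(v_0,\infty)$. A change of variables therefore gives $\int\Phi(\mu)\,d\Pi=\int\Phi(\mu^\theta)\mathcal J\,d\Pi$, where
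$$\mathcal J=\prod_{v>v_0}(1+sg(x))\frac{\rho(v+sg(x)(v-v_0))}{\rho(v)}.$$
Here $|\log\mathcal J|\le C|s|(\mathsf n(\mu)+|\mu|)=o_*(1)$.

By (8) and (9), $\|h_{g\mu^\flat}-h_{g\mu_0}\|_2=o_*(1)$. Hence $X(\mu^\theta)=X(\mu)+\theta\varsigma^2+o_*(1)$. Since $|h_{g\mu^\flat}|\le\|g\|_\infty h$, Taylor's formula gives
$$\ell(\mu^\theta)-\ell(\mu)=\theta\int gD\,d\mu^\flat-\frac{\theta^2}{2n}\int\Big(\frac{h_{g\mu^\flat}}h\Big)^2dN+o_*(1).$$
The first integral is $-X+o_*(1)$, by (11), (12) and Step 4. In the second, replacing the denominator by $h_0$ changes the ratio by at most $\|g\|_\infty|h/h_0-1|$. That term is therefore $-\theta^2\varsigma^2/2+o_*(1)$. Lemma 6 completes the proof. $\square$

*Proofs of Propositions 2 and 4.* In both cases $h_0\equiv1$. Put $\varepsilon_n=n^{-(1-\sigma)/(2-\sigma)}$ and $v_1=\varepsilon_n^{1/(1-\sigma)}$, so that $v_1^{-\sigma}=\varepsilon_n/v_1=n\varepsilon_n^2$.

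Consider the event that exactly one point has weight above $v_1$, that this point lies in $[1,1+\varepsilon_n]\times[0,n^{-2}]$, and that the remaining mass is at most $C\varepsilon_n$. Its prior probability is at least $e^{-Cn\varepsilon_n^2}$. As in Step 1, (7) then holds with $Cn\varepsilon_n^2$ in place of $e_n$.

Let $I=(\tau/3,2\tau/3]$. For fixed $u$ and large $n$, the Laplace transform of $\tilde\mu(I)$ at $u/v_1$ gives
$$\Pi\{\mu(I)\le\varepsilon_n/u\}\le\exp\{(1-cu^\sigma)n\varepsilon_n^2\}.$$
Taking $u$ large shows that $\mu(I)\ge c\varepsilon_n$ with high probability. Now $H(\tau)-H(2\tau/3)-H(\tau/3)\ge\tau\mu(I)/3$, whereas the same expression vanishes for $H_0$. This proves Proposition 4.

For Proposition 2 we use the notation of the preceding proof. The likelihood is piecewise exponential with two parameters, and $\ell(\mu)-\ell(\mu_0)\ge-o_*(n)$. Hence $h\to1$ uniformly. The prior density of $\mu(\{0\})$ is continuous and positive. Lemma 6, applied to shifts of this coordinate by $\theta/\sqrt n$, shows that
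$$X'=n^{-1/2}\Big(\int R\,dt-\int dN/h\Big)$$
has the normal limit in (4). On the other hand,
$$X=V(0)=X'+n^{-1/2}\int\frac{(h-1)^2}h\,dN+o_*(1)\ge X'+c\sqrt n\,\varepsilon_n^2-o_*(1).$$
If $\sigma\ge2/3$, then $\sqrt n\,\varepsilon_n^2\ge1$. Thus $X$ cannot have the same limit. $\square$

**A.3. Proofs of Theorems 3 and 5.**

*Reduction to a standard gamma process.* Let $\sigma=0$, and normalize (3) so that $q(\tau)=1$. Put $G(t)=\int_{[0,t]}q\,d\mu$ and $G_0=h_0/p$. Both functions are nondecreasing.

Let $\mathbb Q$ be the law of the gamma process with shape measure $\lambda$ and unit rate. Comparison of Laplace functionals shows that the prior law of $G$ has $\mathbb Q$-density proportional to $\exp\{-\int(1/q-1)\,dG\}$. After an integration by parts, the posterior has $\mathbb Q$-density proportional to $e^{\ell(G)}$, where now
$$\ell(G)=\int\log G\,dN-\int GA\,dt,\qquad A=pR-(1/q)'.$$

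For $I=[t,t']\subset(0,\tau]$ put $y_I=\log\{G(t')/G(t)\}$, and put $y_{\{\tau\}}=-\log G(\tau)$. Cut $[0,\tau]$ into finitely many intervals. By the beta–gamma algebra, the corresponding $y_I$, the variable $y_{\{\tau\}}$ and the normalized restrictions of $dG$ to the intervals are independent under $\mathbb Q$. With $\alpha_I=\lambda([0,\min I])$, the densities of $y_I$ and $y_{\{\tau\}}$ are proportional to
$$e^{-\alpha_Iy}(1-e^{-y})^{\lambda(I)-1}\mathbb I_{(y>0)}\qquad\text{and}\qquad e^{-\alpha_{\{\tau\}}y}\exp(-e^{-y}).\tag{16}$$
Subtracting $s$ from the single coordinate $y_I$ multiplies $G$ by $e^s$ to the left of $I$ and leaves it unchanged to the right. Across $I$, the ratio of the new path to the old one is monotone.

*A regularity lemma.* Suppose that $A>0$. Fix $m\ge1$, and fix $c_0\ge0$ such that $\bar G=G_0+c_0$ is bounded away from zero. Introduce the clock
$$z(t)=\frac1m\int_t^\tau\bar GA,\qquad |t-t'|_z=|z(t)-z(t')|,$$
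and the processes
$$F(t)=\frac1{\sqrt m}\int_0^t(G-G_0)A,\qquad U(t)=\frac1{\sqrt m}\Big[\int_0^tGA-N(t)\Big].$$
The difference $E=F-U$ does not depend on $G$. Set
$$\Omega(z,l)=(1+z)^{1/8}l^{1/4}+l^{3/4},\qquad L=\sup_{t\ne t'}\frac{F(t)-F(t')}{\Omega(z(t),|t-t'|_z)}.$$

For $\delta\in2^{\mathbb Z}$ and integers $i\ge0$, let $\Theta_{i,\delta}=\delta^{-1/2}\Omega(i\delta,\delta)$. Then $\Theta_{i,\delta}\ge\max(\delta^{1/4},\delta^{-1/4},i^{1/12})$, and consequently
$$\sum_{i,\delta}(1+i+\delta^{-1})e^{-u\Theta_{i,\delta}}\to0\qquad\text{as }u\to\infty.\tag{17}$$

LEMMA 8. *Suppose that, for some $K\ge1$, the data satisfy:*

(a) $\{K(1+z)\}^{-1}\le|d\lambda/dz|\le K/(z+m^{-1})$ *and* $\bar G(\tau)\le K$;

(b) $|E(t)-E(t')|\le K\,\Omega(z(t),|t-t'|_z\vee m^{-1})$ *for all $t,t'$.*

*Let $\mathcal H$ be the event that $G\le K\bar G\{1+Lm^{1/4}(1+z)^{1/8}\}$ on $[0,\tau]$. Then*
$$\Pi_n(\{L>L_0\}\cap\mathcal H)\to0\qquad\text{as }L_0\to\infty,$$
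*at a rate that depends only on $K$.*

PROOF. All constants depend only on $K$.

*Step* 1: *transferring mass.* The cells of mesh $\delta$ are the time intervals $\{i\delta\le z\le(i+1)\delta\}$. Call an interval *inner* if it is a union of at most three cells and lies at clock distance at least $\delta$ from both $0$ and $\tau$. By (a), an inner interval has $\lambda$-measure at most $3K$.

Let $I$ be an inner cell. Let $J$ be a disjoint inner interval, or $\{0\}$, or $\{\tau\}$. Write $[I,J]$ for the convex hull of $I\cup J$. For $s\in[s_0,2s_0]$ with $s_0\le1/8$, define $G^s$ by adding $s$ to $y_I$ and, unless $J=\{0\}$, subtracting $s$ from $y_J$.

Then $G^s=G(1+\epsilon\zeta)$, where $\epsilon=e^s-1$ if $I$ is to the left of $J$, and $\epsilon=e^{-s}-1$ otherwise. The function $\zeta$ vanishes outside $[I,J]$, equals one between $I$ and $J$, and is monotone on each of them. Thus $\int\zeta\,dU$ is the difference between an average of $U$ over the right interval and an average over the left one. If $\inf_IU\ge\sup_JU$, the inequality $\log(1+y)\ge y-y^2$ gives
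$$\ell(G^s)-\ell(G)\ge\tfrac12s_0\sqrt m\,\big(\inf_IU-\sup_JU\big)-9s_0^2N([I,J]).\tag{18}$$

Let $\Lambda=\lambda([I,J])+G(\tau)\mathbb I_{(J=\{\tau\})}$. Let $\mathcal D=\{y_J\ge4s_0\}$ if $J$ is inner, and let $\mathcal D$ be the whole space otherwise. We claim that, for all $\Phi\ge0$,
$$\int_{\mathcal D}e^{-3s_0\Lambda}\,\frac1{s_0}\int_{s_0}^{2s_0}\Phi(G^s)\,ds\,d\mathbb Q\le\frac C{\lambda(I)}\int\Phi\,d\mathbb Q.\tag{19}$$

To see this, compare the densities (16) before and after the move. The ratio of the exponential factors is at most $e^{3s_0\Lambda}$. On $\mathcal D$, the ratio of the power factors for $J$ is at most $2^{3K}$. The power factor for $I$ is $f(y)=(1-e^{-y})^{\lambda(I)-1}\mathbb I_{(y>0)}$, and it satisfies
$$\frac1{s_0}\int_{s_0}^{2s_0}f(y-s)\,ds\le\frac C{\lambda(I)}f(y).$$
For $y\ge4s_0$ this follows from $f(y-s)\le2f(y)$. For $y<4s_0$ it follows from $\int_0^yf\le Cyf(y)/\lambda(I)$. This proves (19).

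*Step* 2: *an extremal pair.* Suppose that $\mathcal H$ holds and $L>L_0$, with $L_0$ large. Since $F$ is Lipschitz in the clock, the supremum $L$ is attained at some pair $(t_1,t_2)$. Write $l=|t_1-t_2|_z$ and $\Omega_1=\Omega(z(t_1),l)$. On $\mathcal H$,
$$|dF/dz|\le2KLm^{3/4}(1+z)^{1/8}.$$
Comparing this with $F(t_1)-F(t_2)=L\Omega_1$ gives $ml\ge c$.

Let $\vartheta=16^{-4}/3$, and choose $\delta\in2^{\mathbb Z}$ with $\vartheta l/2<\delta\le\vartheta l$. Take an inner cell $I$, with index $i$, lying within clock distance $3\delta$ of $t_1$. If $t_2$ is within $3\delta$ of an endpoint of $[0,\tau]$, let $J$ be that endpoint. Otherwise let $J$ be the union of a cell containing $t_2$ and its two neighbors. Write $\Theta=\Theta_{i,\delta}$, and note that $\Omega_1\asymp\sqrt\delta\,\Theta$.

By the definition of $L$, we have $F\ge F(t_1)-L\Omega_1/16$ on $I$. For $t\in J$ we have $\Omega(z(t),l)\le3\Omega_1$, so $F\le F(t_2)+3L\Omega_1/16$ on $J$. Put $P=\sqrt m\,\Omega_1$. Using (a), (b) and $ml\ge c$, we obtain
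$$\sqrt m\,\big(\inf_IU-\sup_JU\big)\ge\tfrac12LP,\qquad N([I,J])\le2ml+CP,\tag{20}$$
and also $\lambda([I,J])\le K\log(1+2ml)\le CP$.

If $J=\{\tau\}$, then $t_1<t_2$, and $G\ge0$ implies $LP\le ml$. Since $P\ge m^{1/4}(ml)^{1/4}$, it follows that $P\ge m^{1/4}L^{1/3}$. On $\mathcal H$ we also have $G(\tau)\le CLm^{1/4}$. Hence, for every choice of $J$,
$$\Lambda\le CL_0^{-1/3}LP.\tag{21}$$

Next we show that an inner $J$ carries enough mass. Let $t_-<t_2<t_+$ be the points at clock distance $\delta$ from $t_2$. We have
$$F(t)\ge F(t_1)-L\,\Omega(z(t_1),|t_1-t|_z)\quad\text{for all }t,$$
with equality at $t_2$. Moreover $\partial_l^2\Omega=-3\Omega/(16l^2)$. So there is a number $u$, with $|u|\le L\Omega_1$, such that
$$F(t_2)-F(t_-)\le u,\qquad F(t_+)-F(t_2)\ge u+cL\Omega_1.$$

Let $\varphi=(G+c_0)/\bar G$. Over an interval of clock length $\delta$, the clock average of $\varphi-1$ is the increment of $F$ divided by $\delta\sqrt m$. Hence there are $t\le t'$ in $J$ with
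$$\frac{\varphi(t')}{\varphi(t)}\ge1+\frac{cL\Omega_1}{\delta\sqrt m+L\Omega_1}.$$
Since $G$ and $\bar G$ are nondecreasing, $G(t')/G(t)\ge\varphi(t')/\varphi(t)$. Therefore
$$y_J\ge c\min\big(1,L\Theta/\sqrt{m\delta}\big).\tag{22}$$

*Step* 3: *union bound.* Take $s_0=c_1\min(1,L_0\Theta/\sqrt{m\delta})$, which depends only on $(i,\delta)$. Choose first $c_1$ small and then $L_0$ large. By (22), $\mathcal D$ occurs. By (18), (20), (21) and $m\delta\ge c$,
$$\ell(G^s)-\ell(G)-3s_0\Lambda\ge s_0LP/10\ge cL_0\Theta\qquad\text{for all }s\in[s_0,2s_0].$$

Now fix $(\delta,I,J)$ and apply (19) with $\Phi=e^\ell$. The event that $\mathcal D$ occurs and the left-hand side above is at least $cL_0\Theta$ for all $s$ has posterior probability at most $Ce^{-cL_0\Theta}/\lambda(I)$. By (a), $1/\lambda(I)\le K(1+i+\delta^{-1})$. Given $(\delta,I)$, there are at most $C$ possible choices of $J$. The lemma follows from (17). $\square$

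To verify (b), we use the following fact. If $\mathcal N$ is a compensated unit rate Poisson process, then
$$\sup_{z,z'\ge0}\frac{|\mathcal N(mz)-\mathcal N(mz')|}{\sqrt m\,\Omega(z,|z-z'|\vee m^{-1})}\quad\text{is tight, uniformly in }m\ge1.\tag{23}$$
Indeed, let $\delta\ge1/m$ and $u\ge1$. By Bernstein's maximal inequality, the oscillation of $\mathcal N$ on $[mi\delta,m(i+2)\delta]$ exceeds $u\sqrt{m\delta}\,\Theta_{i,\delta}$ with probability at most $2e^{-cu\Theta_{i,\delta}}$. These probabilities are summed using (17).

*Proof of Theorem 3.* Take $m=n$ and $c_0=1$. With high probability $A\asymp n$, so the clock is equivalent to ordinary time and (a) holds.

We have $\sqrt n\,E=M+\int G_0(1/q)'$. The martingale $M$ is a compensated unit rate Poisson process run with the clock $\int h_0R$. Hence (23) gives (b), with probability close to one for large $K$. Lemma 7 does the same for $\mathcal H$.

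By Lemma 8, $L=O_*(1)$. Thus $U$ is $O_*(1)$ and asymptotically uniformly equicontinuous. Furthermore, uniformly in $t$,
$$\sqrt n\,[\tilde H(t)-\hat H(t)]=\int_0^t\frac nR\,dU+O_*(n^{-1/2}).\tag{24}$$
The function $n/R$ is monotone and bounded, and $\sup|\hat H-H_0|=O_*(n^{-1/2})$. Integration by parts therefore gives (i).

Now suppose that $\mu_0$ has full support, so that $G_0$ is strictly increasing. Let $I\subset(0,\tau)$ be a fixed interval. Since $F=O_*(1)$, the averages of $\varphi$ over the first and last thirds of $I$ tend to one. Hence $y_I$ is at least the increment of $\log\bar G$ over the middle third, minus $o_*(1)$.

Fix $0<t_1<\dots<t_k=\tau$ and real numbers $b_j$. Put
$$\zeta=\sum_jb_j\mathbb I_{[0,t_j]},\qquad X=\int\zeta\,dU,\qquad \varsigma^2=\int\zeta^2h_0r\,dt.$$
Let $I_j=[t_j,t_j+\delta_n]$ for $j<k$, and $I_k=\{\tau\}$. Choose $\delta_n\to0$ so slowly that $\sqrt n\min_{j<k}y_{I_j}\to\infty$ in probability.

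Subtract $\theta b_j/\sqrt n$ from each $y_{I_j}$. This move is defined with high probability, and by (16) it changes the prior density by a factor $1+o_*(1)$. It multiplies $G$ by $1+\theta\zeta_n/\sqrt n$, where $\zeta_n$ is monotone on each $I_j$ and $\zeta_n-\zeta\to0$ uniformly elsewhere.

By equicontinuity, $\int\zeta_n\,dU=X+o_*(1)$. The change in $\ell$ is therefore
$$-\theta\int\zeta_n\,dU-\frac{\theta^2}{2n}\int\zeta_n^2\,dN+o_*(1)=-\theta X-\frac{\theta^2\varsigma^2}2+o_*(1).$$
The change in $X$ is
$$\frac\theta n\int\zeta\zeta_nGA\,dt=\frac\theta n\int\zeta\zeta_n\,dN+o_*(1)=\theta\varsigma^2+o_*(1).$$
Lemma 6 and tightness give $U\,|\,\text{data}\rightsquigarrow\mathbb B(\int_0^\cdot h_0r)$.

In (24) we may replace $n/R$ by its uniform limit $1/r$. To see this, approximate $U$ by a polygonal function and integrate by parts, using that both integrands have bounded variation. This proves (5).

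Conversely, suppose that $G_0$ is constant on $[t,t+2\delta]\subset(0,\tau)$. Let $\zeta=p^{-1}(\mathbb I_{(t+\delta,t+2\delta]}-\mathbb I_{(t,t+\delta]})$. Since $G$ is nondecreasing, $\int\zeta\,d(\tilde H-H_0)\ge0$. The posterior law of $\sqrt n\int\zeta\,d(\tilde H-\hat H)$ is thus carried by a half-line whose endpoint is bounded in probability. It cannot converge to a nondegenerate normal law, so (5) fails. $\square$

*Proof of Theorem 5.* Let $Y_{(n)}$ be the largest lifetime, and take $\tau=Y_{(n)}+1$ and $c_0=0$. Under the posterior, the restriction of $\tilde\mu$ to $(Y_{(n)},\infty)$ has its prior law and is independent of the rest. With $\kappa'=\sqrt{\kappa/2}$, we have
$$A=p(R+\kappa'),\qquad mz(t)=\int_t^\tau h_0(R+\kappa'),\qquad \sqrt m\,E=M-\kappa'H_0.$$

We check the hypotheses of Lemma 8 for an arbitrary sequence $m\ge1$. By Rényi's representation of exponential order statistics, the deaths form an initial segment of a unit rate Poisson process, with one extra point at the origin, when read backward in the clock $\int_t^\infty h_0R$. The law of large numbers gives $R+\kappa'\asymp1+mz$ on $[0,\tau]$, with constants bounded in probability. This is (a).

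It follows that the increment of $H_0$ over clock length $l$ is at most $C\log(1+ml)$. Together with (23), this gives (b).

For $t\le\tau-1$, we have $h(t)\le e^\kappa\inf_{[t,t+1]}h$. The interval $[t,t+1]$ has clock length $l\ge c/m$. Hence
$$h(t)\le C\Big\{1+\frac{F(t+1)-F(t)}{l\sqrt m}\Big\}\le C\{1+Lm^{1/4}(1+z(t))^{1/8}\}.$$
For $t>\tau-1$, we have $h(t)\le h(\tau-1)+\sqrt{2\kappa}\,\mu((\tau-1,\tau])$, and the last term is $O_*(1)$. Thus $\mathcal H$ has probability close to one for large $K$, and $L=O_*(1)$.

Now use the identity
$$\tilde H(t)=\sqrt m\int_0^t\frac{dU}{R+\kappa'}+\int_0^t\frac{dN}{R+\kappa'}.\tag{25}$$
The last term differs from $\hat H(t)$ by at most $C/(1+R(t))$. Integration by parts gives, uniformly over $j\ge0$ and intervals $I\subset\{2^j\le1+z\le2^{j+1}\}$,
$$\Big|\int_I\frac{m\,dU}{R+\kappa'}\Big|\le O_*(1)\,2^{-j/4}.\tag{26}$$

First take $m=1$. Then (25), (26) and $\mathcal H$ give
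$$\sup_{t\le\tau}|\tilde H(t)-\hat H(t)|=O_*(1),\qquad \tilde h(\tau)=O_*(1).$$
Also $\hat H(\tau)=\log n+O(1)$. Since $H_0(Y_{(n)})-\log n$ is tight, $\tau=T_n^*+O_*(1)$.

For $T>\tau$, the increment $\tilde H(T)-\tilde H(\tau)$ is the sum of two terms. One is at most $\tilde h(\tau)/\kappa$. The other is distributed as the prior cumulative hazard at time $T-\tau$. In case (ii), $T-T_n^*$ is bounded above, and the claim follows. In case (iii), $T-T_n^*\to\infty$. The claim then follows from the prior CLT
$$t^{-1/2}\big[\tilde H(t)-\sqrt{2/\kappa}\,t\big]\xrightarrow{\text{law}}\mathscr N(0,2/\kappa)$$
of [18]; see also [5], formula (32).

For (i), take $m=nS_0(T)$ and fix $w>0$. On $[T-w,T+1]$ we have $R/m-S_0/S_0(T)\to0$ uniformly in probability, and the clock is equivalent to ordinary time. Pass to a subsequence along which $S_0(T+\cdot)/S_0(T)$ converges locally uniformly.

On this window, repeat the computation of finite dimensional laws from the proof of Theorem 3, with $m$ in place of $n$. Take all $t_j$ in $[T-w,T]$, all $I_j=[t_j,t_j+\delta_n]$, and $\sum b_j=0$. Two points need checking. The bound $\mu_0(dx)\ge c\,dx$ makes the lower bound on the increments of $\log G_0$ uniform in $T$. The constraint $\sum b_j=0$ keeps $\sum b_j\alpha_{I_j}$ bounded, so the ratio of the prior densities (16) still tends to one.

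The increments of $U$ on $[T-w,T]$ therefore converge to those of a Gaussian process with independent increments. Its variance measure is the limit of $h_0S_0\,dt/S_0(T)$. It follows that $\int_{T-w}^Tm(R+\kappa')^{-1}dU$ is asymptotically centered normal, with variance $1-S_0(T)/S_0(T-w)$.

As $w\to\infty$, this variance tends to one. By (26), the integral over $[0,T-w]$ becomes negligible. Part (i) now follows from (25). $\square$
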